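\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}
\title{Products of low-dimensional open manifolds with $\mathbb{R}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guilbault proved that, for an open manifold $M^n$ of finite homotopy type with
$n\geq5$, the product $M^n\times\R$ is the interior of a compact manifold. We
extend this to all dimensions, assuming when $n=4$ that $\pi_1(M^4)$ is good in
the sense of Freedman and Quinn. Nothing is assumed about the fundamental group
at infinity of the product, which often contains a nonabelian free group.
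\end{abstract}
\maketitle

\section{Introduction}

Multiplying by a line can remove a great deal of wildness from an open manifold.
The classical instances concern contractible manifolds, whose products with $\R$
are Euclidean spaces; see McMillan \cite{Mc} and Stallings \cite{St}. Answering a
question of Belegradek, Guilbault \cite{Gu} found the general statement in high
dimensions: if $n\geq5$, then $M^n\times\R$ is the interior of a compact manifold
exactly when $M^n$ has finite homotopy type. The restriction on $n$ is inherited
from Siebenmann's end theorem \cite{Si1}. Here we treat the remaining dimensions.

\begin{theorem}\label{main}
Let $M^n$ be a connected open manifold of any dimension. If $n=4$, suppose that
$\pi_1(M^4)$ is good. Then $M^n\times\R$ is homeomorphic to the interior of a
compact manifold if and only if $M^n$ has finite homotopy type.
\end{theorem}

Good groups include all finite groups, solvable groups and groups of
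subexponential growth \cite{FQ,FT,KQ}; further examples are given in \cite{Kr}.
In particular, a simply connected open manifold of any dimension with finitely
generated homology becomes the interior of a compact manifold after multiplication
by $\R$. In dimension three we prove somewhat more, without assuming orientability
or irreducibility.

\begin{theorem}\label{three}
If $M^3$ is a connected, finitely dominated open $3$-manifold, then there is a
compact $3$-manifold $C$ such that $M^3\times\R$ is PL homeomorphic to
$\Int C\times\R$.
\end{theorem}

Neither result is an application of a low-dimensional end theorem. For
$4$-manifolds Siebenmann's theorem is false \cite{We,KwS}. For topological
$5$-manifolds it holds when the fundamental group \emph{at infinity} is good
\cite{FQ}; see also \cite{GG,G}. To our knowledge this gives the best earlier
result for $n=4$. However, the group at infinity of $M^4\times\R$ is the
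fundamental group of a graph of groups, with two copies of $G=\pi_1(M^4)$ as vertex
groups and one edge group $\Gamma_j\leq G$ for each end of $M^4$. It contains a
nonabelian free group whenever $\sum_j[G:\Gamma_j]\geq3$. This happens already for
a simply connected manifold with three ends. According to the recent preprint
\cite{O}, no such group is good.

The main work of the paper is therefore to solve a $4$-dimensional surgery problem
over a group for which surgery is unavailable. The problem lives in a double. We
stabilize it and then separate it into two disjoint problems, each of which sees
only one copy of $G$. Cutting a surgery problem along a $3$-manifold is an idea
used by Weinberger \cite{We} and by Krushkal and Lee \cite{KL}. In our situation
there is no given Poincar\'e $3$-complex to cut along, and the modules arising on
the cut are projective but not known to be free. We handle them with Casson's finger
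moves \cite{Ca}. The proof of Theorem \ref{three} extends McMillan's method of
exhausting by handlebodies and unknotting their cores in dimension four.

We do not decide whether goodness can be dropped from Theorem \ref{main}, and our
conclusion for $n=4$ is topological only.

\section{Definitions and Background}

We write $M$ for a connected open manifold and $G$ for $\pi_1(M)$. When
$\dim M\leq4$ we fix a smooth structure on $M$; for dimension four see
\cite[\S8.2]{FQ}. A \emph{graph} is a compact polyhedron of dimension at most one.

\subsection{Neighborhoods of infinity and collars}

As in \cite{Gu}, a \emph{$0$-neighborhood of infinity} is a closed codimension zero
submanifold $N\subseteq M$, with relatively compact complement, whose components
$N^j$ are noncompact, have connected boundary, and correspond bijectively to the
ends of $M$. The following facts from \cite[\S\S2--3]{Gu} do not require $n\geq5$.

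\begin{proposition}[Guilbault]\label{gu}
Let $M$ be finitely dominated.
\begin{enumerate}
\item[a)] $M$ has finitely many ends, and it can be pulled into a compact set by a
homotopy fixed on any given compact set.
\item[b)] For all sufficiently small $0$-neighborhoods of infinity $N$, the image
$\Gamma_j$ of $\pi_1(N^j)$ in $G$ is independent of $N$.
\item[c)] For such $N$ and $m>0$, the fundamental group $\pi$ of
$(N\times\R)\cup(M\times\{|t|\geq m\})$ is that of the graph of groups with two
vertex groups $G$, joined by edges with groups $\Gamma_j$. Inclusions among these
neighborhoods of infinity in $M\times\R$ induce isomorphisms on $\pi_1$.
\end{enumerate}
\end{proposition}

In place of the end theorem we use the open collar theorem, which holds in
dimension five for all groups.

\begin{theorem}[Siebenmann \cite{Si2}]\label{collar}
Let $U$ be a one-ended topological manifold of dimension at least five with compact
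boundary. Suppose that $\partial U\hookrightarrow U$ is a homotopy equivalence, and
that the fundamental group at infinity is stable and maps isomorphically to
$\pi_1(U)$. Then $U\approx\partial U\times[0,\infty)$.
\end{theorem}

\subsection{Surfaces in $4$-manifolds}

Let $A$ be a connected smooth $4$-manifold with a connected, oriented, regular
cover $\widetilde A$ having deck group $\Gamma$. Write $\lambda$ for the equivariant
intersection pairing. We use right modules, and $P^*$ denotes the dual of $P$.

Represent $y\in H_2(A;\Z\Gamma)$ by a generic immersion of a closed oriented surface
in $\widetilde A$. Counting those double points of its projection which have
nontrivial deck transformation gives the reduced self-intersection number
$\widetilde\mu(y)$, an element of $\Z\Gamma$ modulo $\Z$ and all $r-\bar r$. The
count is invariant under bordism in $\widetilde A$, so it depends only on $y$.
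For spheres it is the reduction of Wall's $\mu$ \cite[Ch.~5]{Wa2}. A set of classes
is \emph{isotropic} if $\lambda$ and $\widetilde\mu$ vanish on it. Its span is then
isotropic, and any sphere in that span has a framed immersed representative with
$\mu=0$.

\begin{lemma}\label{surfaces}
Let $Y$ be a component of $\partial A$ with $\pi_1(Y)\to\Gamma$ onto. Let
$c_1,\dots,c_r$ be loops in $Y$ having lifts which bound $2$-chains $s_i$ in
$\widetilde A$. After a homotopy of the $c_i$ in $Y$, whose tracks are added to the
$s_i$, these chains are homologous rel boundary to lifts of pairwise disjoint,
properly embedded, connected, oriented surfaces with trivial normal bundles.
\end{lemma}

\begin{proof}
Begin with generically immersed connected surfaces. Homotoping the boundary link
through a crossing change adds one double point, in a collar of $Y$. Its sign and
its element of $\Gamma$ can be prescribed. So we may give each double point a
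partner having the same group element and the opposite sign. Remove each pair by
adding a tube to one sheet along an arc in the other. The new surfaces are oriented,
lift to $\widetilde A$, and represent the same classes. Their normal bundles are
oriented plane bundles over surfaces with boundary, hence trivial.
\end{proof}

\subsection{Good groups and hyperbolic systems}

A group $G$ is \emph{good} if, for every disk-like capped grope of height $1.5$ and
every homomorphism from its fundamental group to $G$, the thickened grope contains
an immersed disk with the same framed boundary whose double point loops map
trivially to $G$. Here caps may meet caps; see \cite{BKKPR,PRT}.

A \emph{hyperbolic system} in a connected $4$-manifold $\Omega$ consists of two
finite isotropic families $a_i,b_i\in\pi_2(\Omega)$ with
$\lambda(a_i,b_j)=\delta_{ij}$. All numbers are computed over $\Z[\pi_1\Omega]$.
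Suppose only that the $a_i$ are isotropic, that $\lambda(a_i,b_j)=\delta_{ij}$, and
that $w_2(b_j)=0$. Then we obtain a hyperbolic system by the substitution
\begin{equation}\label{correct}
b_j\longmapsto b_j-a_j\mu_j-\sum_{i<j}a_i\lambda(b_i,b_j),
\end{equation}
where $\mu_j\in\Z[\pi_1\Omega]$ represents $\mu$ of a framed immersion of $b_j$.

The next lemma is the form in which we use the work of Freedman and Quinn.

\begin{lemma}\label{embed}
Let $D$ be a closed connected smooth $4$-manifold, and let $\Omega^+,\Omega^-$ be
connected codimension zero submanifolds with disjoint interiors. Suppose that each
$\pi_1(\Omega^\pm)\to\pi_1(D)$ factors through a good group, and that a hyperbolic
system is given in each $\Omega^\pm$. Then $D$ is topologically $s$-cobordant to a
manifold $Z\,\#\,m(S^2\times S^2)$ in such a way that the $m$ given pairs correspond
to the factors of the summands.
\end{lemma}

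\begin{proof}
We quote two results, neither of which restricts the fundamental group.
\begin{enumerate}
\item[i)] A hyperbolic system in $\Omega$ can be represented by framed immersions
whose double points, apart from one point of each $a_i\cap b_i$, are paired by
Whitney circles. These circles, with their Whitney framings, can be made to bound
pairwise disjoint capped gropes of height $1.5$ in $\Omega$ which otherwise miss the
spheres. This is the part of the proof of the embedding theorem that precedes the use
of goodness; see \cite[\S\S3.3, 5.1]{FQ} and \cite{BKKPR,PRT}.
\item[ii)] A framed immersion in $D$ of a union of transverse pairs of spheres,
which is $\pi_1$-null and has algebraically trivial intersections, is
$s$-cobordant to a topological embedding \cite[Theorem 6.1]{FQ}.
\end{enumerate}
Apply i) in the interior of each $\Omega^\pm$. By goodness, the gropes contain
pairwise disjoint framed immersed Whitney disks whose double point loops are trivial
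in $D$. Perform the Whitney moves. Apart from the distinguished points of
$a_i\cap b_i$, all remaining double points are self-intersections of single spheres,
and their loops are trivial in $D$. Now ii) applies. An embedded transverse pair is
a punctured $S^2\times S^2$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Necessity holds because compact manifolds have finite homotopy type \cite{KS}.
Sufficiency for $n\geq5$ is the theorem of \cite{Gu}. For $n\leq2$, a manifold of
finite homotopy type is itself the interior of a compact manifold. It remains to
prove Theorem \ref{three} and to treat $n=4$.

\subsection{Dimension three}

Let $M$ be a finitely dominated open $3$-manifold. We use the standard theory of
regular neighborhoods and general position \cite{Hu}. Call a compact
$3$-submanifold $B$ \emph{reduced} if each component of $\partial B$ is
$\pi_1$-injective in $M$ and $\overline{M-B}$ has no compact component. We allow $B$
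to be disconnected and to have spheres in its boundary. By van Kampen's theorem,
any connected region bounded by $\pi_1$-injective surfaces is $\pi_1$-injective.

Say that a compact set $K$ \emph{shrinks to} a compact polyhedron $P\supseteq B$
\emph{rel $B$} if ambient isotopies fixed on $B$ carry $K$ into arbitrarily small
neighborhoods of $P$. This property persists when $P$ is enlarged, or collapsed to a
subpolyhedron containing $B$. Recall also that, if $P\searrow P'$ and $\Theta$ is a
graph, then $P\cup\Theta\searrow P'\cup\Theta'$ for some graph $\Theta'$.

\begin{lemma}\label{compress}
Let $B$ be reduced, possibly empty, and let $K$ be compact. There are a nonempty
reduced $B'$ with $B\subseteq\Int B'$ and a graph $\Theta$ such that $K$ shrinks to
$B'\cup\Theta$ rel $B$.
\end{lemma}

\begin{proof}
Start with a nonempty compact $3$-submanifold $B'$ containing $B\cup K$ in its
interior. If a component of $\partial B'$ is not $\pi_1$-injective in $M$, then it
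is not $\pi_1$-injective in $M-B$. The loop theorem then gives a compressing disk
for $\partial B'$ in $M-B$. If the disk is outside $B'$, add a $2$-handle to $B'$.
If it is inside, cut $B'$ along it; the old $B'$ collapses to the union of the new
one and an arc. In both cases $K$ still shrinks to the union of $B'$ and a graph.
The sum of $(2-\chi(S))^2$ over the components $S$ of $\partial B'$ decreases, so
the process stops. Finally add the compact complementary components to $B'$.
\end{proof}

Apply this lemma with $B=\varnothing$ to a compact set into which $M$ can be pulled.
We obtain a reduced submanifold, from now on denoted by $B$, and a graph $\Theta_*$
such that $\mathrm{id}_M$ is homotopic to a map into $B\cup\Theta_*$.

\begin{lemma}\label{exhaust}
Every compact subset of $M$ lies in the interior of a regular neighborhood of
$B\cup\Theta$ for some graph $\Theta$.
\end{lemma}

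\begin{proof}
By Lemma \ref{compress}, it suffices to show that any reduced $B'$ containing $B$ in
its interior collapses to the union of $B$ and a graph. Let $X$ be a component of
$\overline{B'-B}$ and put $S=X\cap\partial B'$. This is nonempty since $B$ is reduced.

We claim that $S$ is connected and that $\pi_1(S)\to\pi_1(X)$ is onto. If not, some
path in $X$ lifts to a path in the universal cover $\widetilde M$ joining distinct
components $\widetilde S_1,\widetilde S_2$ of the preimage of $\partial B'$. Extend
the path at both ends by proper rays outside $B'$. This gives a proper line in
$M-B$, which by general position misses $\Theta_*$. In the quotient of
$\widetilde M$ by the stabilizer of $\widetilde S_1$, a lift of the line crosses the
image of $\widetilde S_1$ exactly once. That image is a closed surface, and it can
be homotoped into the preimage of $B\cup\Theta_*$, which misses the line. This
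contradicts the invariance of intersection numbers mod $2$.

Thus $\pi_1(S)\cong\pi_1(X)$. By the Poincar\'e conjecture \cite{MT} and
\cite[Theorem 10.2]{He}, together with \cite[Ch.~9]{He} and \cite{Li} when $S$ is a
projective plane, $X$ is obtained by removing finitely many open balls from
$S\times[0,1]$ or from a ball bounded by $S$. Hence $X$ collapses to the union of a
graph and $\partial X-S=X\cap B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Let $B^+$ be the interior of a regular neighborhood of $B$, and put
\[
H=(M\times(0,\infty))\cup(B^+\times0).
\]
Identify $B$ with $B\times0$. Call a graph in $H$ \emph{proper} if it meets
$\partial H$ only in finitely many endpoints, all in $B$. Regular neighborhoods in
$H$ are understood to meet $\partial H$ regularly. We proceed in three steps.

First, \emph{every compact subset of $H$ lies in a regular neighborhood of the union
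of $B$ and a proper graph.} By Lemma \ref{exhaust} it lies in a set
\[
(B_1\times[0,\varepsilon])\cup(B_2\times[\varepsilon,m]),\qquad \varepsilon<1<m,
\]
where $B_1\subseteq B^+$ and $B_2$ are regular neighborhoods of $B$ and of some
$B\cup\Theta$, with $B_1\subseteq\Int B_2$. This manifold collapses to
$(B\times[0,1])\cup(\Theta\times1)$, and then to the union of $B$ and a proper graph.

Second, \emph{there is a proper graph $\Theta_0$ such that $P=B\cup\Theta_0$ is
connected and $\pi_1(P)\to\pi_1(H)$ is an isomorphism.} By Proposition \ref{gu}a)
and Lemma \ref{exhaust}, $M$ can be pulled rel $B$ into a connected polyhedron
$B\cup\Theta$. So $G$ is a retract of $\pi_1(B\cup\Theta)$, which is the free product
of a free group and the fundamental groups of the components of $B$. Moreover $G$
contains a conjugate $G_i$ of each of the latter groups. Let $\rho$ be the
retraction. If $G$ meets $hG_ih^{-1}$ nontrivially, then applying $\rho$ and using
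malnormality of free factors gives $h\in\rho(h)G_i$. By the Kurosh subgroup theorem,
$G$ is therefore the free product of a finitely generated free group and one
$G$-conjugate of each $G_i$. Realize this decomposition by loops and arcs in general
position in $H$. Their union is $\Theta_0$.

Third, \emph{every compact $K\supseteq P$ lies in a regular neighborhood of $P$.}
We use the fact that proper embeddings of a graph in a $4$-manifold which are
homotopic rel endpoints are ambient isotopic, with compact support and rel boundary.
Let $V$ be a regular neighborhood of $P$, and let $V^\circ$ be its topological
interior in $H$. Any proper graph can be homotoped, and hence isotoped, into
$V^\circ$. By the first step there is then a PL homeomorphism $h$ of $H$, isotopic
to the identity rel $B$, with $K\subseteq h(V^\circ)$. The graphs $\Theta_0$ and
$h(\Theta_0)$ lie in $h(V^\circ)$ and are homotopic rel endpoints in $H$. Since
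$\pi_1(h(V^\circ))\cong\pi_1(H)$, they are homotopic, and hence ambient isotopic, in
$h(V^\circ)$. Thus $h(V)$, which is a regular neighborhood of $h(P)$, is also one of $P$.

It follows that $H$ is exhausted by regular neighborhoods of $P$, each in the
topological interior of the next. The regions between them are products, so
$M\times(0,\infty)=\Int H$ is PL homeomorphic to $\Int V$. Finally, $V$ is obtained
from $B\times[0,1]$ by adding $0$- and $1$-handles. Hence $V\cong C\times[0,1]$,
where $C$ is obtained from $B$ by adding corresponding handles.
\end{proof}

\subsection{Dimension four: a neighborhood of infinity bounded by a double}

For the rest of this section, $M$ is an open $4$-manifold of finite homotopy type,
$W=M\times\R$, and $I=[-2,2]$. Choose $0$-neighborhoods of infinity
$N\subseteq\Int N_0$, small enough for Proposition \ref{gu}. Denote their boundaries
by $Y,Y_0$ and the closures of their complements by $C,C_0$. We choose $N$ so that
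$M$ can be pulled into $C$ rel $C_0$. Put
\[
A=\overline{C-C_0},\qquad V=C\times I,\qquad U=\overline{W-V},\qquad
U_0=\overline{W-(C_0\times[-1,1])}.
\]
Then $\pi_1(U)=\pi_1(U_0)=\pi$. Since $U$ deformation retracts to
$\partial V\cup(N\times I)$, the inclusion
\begin{equation}\label{slice}
(N,Y)\times0\hookrightarrow(U,\partial V)
\end{equation}
is a homology isomorphism for all local coefficients.

Unless other coefficients are shown, the homology of a subset of $N_0$ is taken with
coefficients $\Z\Gamma_j$ over the $j$th end. The same convention applies after
attaching $2$-handles along loops that are trivial in $G$. These homology groups are
modules over $\Lambda=\prod_j\Z\Gamma_j$. A $\Lambda$-module $P=(P_j)$ will be called
free if every $P_j$ is free. Write
\[
P_G=\bigoplus_jP_j\otimes_{\Z\Gamma_j}\Z G,\qquad
P_\pi=\bigoplus_jP_j\otimes_{\Z\Gamma_j}\Z\pi .
\]
These functors are exact. If $P_G$ is zero, finitely generated or projective, then
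so is $P$, because $\Z G$ is free over $\Z\Gamma_j$ and contains it as a bimodule
summand.

The inclusion $(C,C_0)\to(M,C_0)$ has a right homotopy inverse. By excision, and by
passing to the summand $\Z\Gamma_j$ of $\Z G$, we find that
\begin{equation}\label{inj}
H^3(N_0,Y_0)\longrightarrow H^3(A,Y_0)\quad\text{is injective.}
\end{equation}
The two halves of a double, and the copies in them of a chain or a subset, will be
marked by superscripts $\pm$.

\begin{proposition}\label{double}
There are a manifold $C_1$, obtained by attaching $2$-handles to $C$, an embedding
of $V_1=C_1\times I$ in $W$, and a finitely generated projective submodule
$Q\subseteq H_2(\partial C_1)$ with the properties below. Here $Y_1=\partial C_1$,
$A_1=\overline{C_1-C_0}$, $U_1=\overline{W-V_1}\subseteq U$ and
$D_1=\partial U_1=C_1^+\cup C_1^-$.
\begin{enumerate}
\item[a)] $\pi_1(C_1)=G$, and $\pi_1(D_1)\to\pi_1(U_1)\to\pi$ are isomorphisms.
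\item[b)] $Q_G$ is free, and its image in $\pi_2(C_1)$ is isotropic.
\item[c)] Intersection numbers define a surjection $H_2(A_1,Y_1)\to Q^*$.
\item[d)] $H_i(U_1,D_1;\Z\pi)=0$ for $i\neq3$. There is an isomorphism
$y\mapsto u_y$ from $Q_\pi$ to $H_3(U_1,D_1;\Z\pi)$ such that
\[
\lambda(d^+-d^-,\partial u_y)=\pm\lambda(d,y)\qquad\text{for all }d\in H_2(A_1,Y_1).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The handles.} As $\pi_1(C)\to G$ is onto, $H_i(M,C;\Z G)$ vanishes for
$i\leq1$, and hence so does $H_i(N,Y)$. Let $J_j$ be the kernel of
$\pi_1(N^j)\to G$. The vanishing says that
\[
\pi_1(Y^j)\longrightarrow\pi_1(N^j)/[J_j,J_j]
\]
is onto. In particular $\pi_1(Y^j)$ maps onto $\Gamma_j$, a property that survives
surgery on links. Let $L_j$ be the kernel of the displayed map, and let $G'$ be the
quotient of $\pi_1(C)$ by the normal closure of the $L_j$. By van Kampen's theorem,
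$\pi_1(C)\to G'$ factors through $G$. Since the $L_j$ die in $G$, we get $G'=G$.

Because $G$ is finitely presented, finitely many loops $e_i$ from the $L_j$ normally
generate the kernel of $\pi_1(C)\to G$. They are null-homologous in the covers of
the $N^j$. By Lemma \ref{surfaces}, we may suppose that they bound disjoint framed
embedded surfaces $S_i\subseteq N$ which lift to those covers. Attach $2$-handles to
$C$ along the $e_i$, using the framings of the $S_i$. The result is $C_1$, and
$\pi_1(C_1)=G$.

\emph{The embedding.} Each $e_i\times0$ is null-homotopic in $U$. By the Hurewicz
theorem it bounds a disk $\Delta_i$ which is homologous rel boundary to $S_i\times0$
in the universal cover of $U$. In dimension five we may take these disks to be
disjoint and properly embedded. The obstruction to extending the framing of
$e_i\times0$ over $\Delta_i$ is the value of $w_2$ on the null-homologous oriented
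surface $S_i\cup\Delta_i$, so it vanishes. Hence the union of $V$ and tubular
neighborhoods of the $\Delta_i$ is a copy $V_1$ of $C_1\times I$, with the given
product structure near $C_0\times I$.

Removing the $\Delta_i$ does not change $\pi_1(U)$. By van Kampen's theorem,
$\pi_1(D_1)$ is given by the same graph of groups as $\pi$. This proves a).

\emph{The module.} Regard $A_1$ as $A$ with $2$-cells attached. Let
$f:C_*(A_1)\to C_*(N_0)$ be the chain map which is the inclusion on $A$ and sends
the $i$th cell to $S_i$. Its mapping cone $\mathcal K$ is equivalent to $C_*(N,Y)$
with one extra generator in degree three for each $i$, having boundary $S_i$. Since
$N$ has no compact components, $\mathcal K$ is equivalent to a free complex in
degrees at most three.

Put $R=V_1\cap U_0$. The chain complex of $(U_0,R)$ is obtained from that of
$(U,\partial V)$ in the same way, with the $\Delta_i$ in place of the $S_i$. By
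\eqref{slice} and the choice of the $\Delta_i$,
\begin{equation}\label{cone}
\mathcal K_\pi\simeq C_*(U_0,R;\Z\pi)\simeq C_*(U_1,D_1;\Z\pi),\qquad
\mathcal K_G\simeq C_*(W,V_1;\Z G).
\end{equation}
The first equivalence respects the boundary maps and the inclusion
$A_1\times0\subseteq R$.

The map $V_1\to W$ is an isomorphism on $\pi_1$ and is onto on $\pi_2$. So
$\mathcal K_G$ has homology only in its top degree, and that homology is projective.
Since $W$ has finite homotopy type, it is finitely generated and stably free
\cite{Wa1}. Hence $Q=H_3(\mathcal K)$ is finitely generated and projective, and
$\mathcal K$ is equivalent to $Q$ placed in degree three. Adding to the $e_i$ a
small unknot, spanned by a small disk, adds a free summand to $Q$. We may therefore
assume that $Q_G$ is free.

The boundary map $Q\to H_2(A_1)$ gives rise to an exact sequence
\[
H^2(A_1,Y_0)\longrightarrow Q^*\longrightarrow H^3(N_0,Y_0)
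\overset{f^*}{\longrightarrow}H^3(A_1,Y_0).
\]
The last map is injective by \eqref{inj}. Poincar\'e duality identifies the first
term with $H_2(A_1,Y_1)$, which proves c). In particular $Q\to H_2(A_1)$ is injective.

\emph{Representatives for $Q$.} Let $\nu S=\bigcup S_i\times D^2$ and
$Y_S=\partial\,\overline{N-\nu S}$. An element $y\in Q$ is represented by a relative
$3$-cycle of $(N,Y\cup\nu S)$. By excision, its boundary in $H_2(Y\cup\nu S)$ comes
from $H_2(Y_S)$. Pinching each $S_i$ to a disk gives a map
$(Y\cup\nu S,Y_S)\to(A_1,Y_1)$, compatible with coefficients, which sends that
boundary to $y$. So $Q$ lies in the image of $H_2(Y_1)$. Being projective, it lifts
to a submodule of $H_2(Y_1)$. It follows that $\lambda$ vanishes on $Q$.

Next represent $y$ by a generic surface in $A_1$ which meets the handles in parallel
copies of their cores. Replace these by parallel copies of the $S_i$. We obtain a
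surface in $N_0$ with the same double points, representing $f(y)=0$. Thus
$\widetilde\mu(y)=0$, and b) follows.

Finally, \eqref{cone} provides the isomorphism in d), and shows that $\partial u_y$
is homologous in $R$ to $y\times0$. Up to sign, $d^+-d^-$ is the boundary of the
relative cycle $d\times I$ of $(R,D_1)$. Its intersection number with $\partial u_y$
is therefore that of $d\times I$ with $y\times0$, which is $\pm\lambda(d,y)$.
\end{proof}

\subsection{Main Step: Dividing the surgery problem}

Part d) suggests killing $H_3(U_1,D_1;\Z\pi)$ by surgery on spheres representing
classes $d^+-d^-$. Such spheres pass through both halves of $D_1$, so their double
point loops involve both vertex groups. We first stabilize, so that each class
becomes the difference of two spheres lying in opposite halves.

Choose $d_1,\dots,d_r\in H_2(A_1,Y_1)$, each carried by one component, whose images
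generate $Q^*$. Each $\partial d_i$ is represented by a single loop in the connected
cover of the relevant $Y_1^j$. By Lemma \ref{surfaces}, we may take the $d_i$ to be
disjoint framed embedded surfaces with connected boundaries $c_i$. Let $T$ be the
trace of surgery on the framed link $\bigcup c_i\subseteq Y_1$, and put
\[
C_2=C_1\cup T,\qquad Y_2=\partial C_2,\qquad F=H_2(T,Y_1).
\]
Then $\pi_1(C_2)=G$, and $F$ is free on the cores of the handles. Capping $d_i$ with
the $i$th core gives a closed surface $x_i$. These surfaces are disjoint, embedded
and framed. So they define a homomorphism
\[
x:F_G\longrightarrow H_2(C_2;\Z G)=\pi_2(C_2)
\]
with isotropic image. The surjection $F\to Q^*$ given by intersection numbers
splits. Write
\[
F=F_0\oplus F_1,
\]
where $F_0$ is its kernel and $F_1\cong Q^*$.

Attach $5$-dimensional $2$-handles to $U_1$, abstractly, along the framed curves
$c_i\times0$. The result $U_2$ has the same end as $W$, and its boundary is the
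double $D_2=C_2^+\cup C_2^-$. The curves are null-homotopic in $D_1$, so
$\pi_1(D_2)=\pi_1(U_2)=\pi$.

\begin{lemma}\label{pairing}
$H_*(U_2,D_2;\Z\pi)$ is finitely generated, free, and concentrated in degree three.
The pairing
\[
\bigl((\xi,\eta),u\bigr)\longmapsto\lambda\bigl(x^+(\xi)+x^-(\eta),\partial u\bigr)
\]
between $F_\pi\oplus(F_1)_\pi$ and $H_3(U_2,D_2;\Z\pi)$ is nonsingular.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the free $\Z\pi$-module on the cocores of the new handles. The
sequence of a triple reduces to
\[
0\to\mathcal B\to H_3(U_2,D_2;\Z\pi)\to H_3(U_1,D_1;\Z\pi)\to0,
\]
which gives the first assertion. By an automorphism of $F_\pi\oplus(F_1)_\pi$, we
may replace $x^+(\xi)+x^-(\eta)$ with $x^+(\xi)+(x^+-x^-)(\eta)$.

The $x_i^+$ are dual to the belt spheres, so the first summand pairs nonsingularly
with $\mathcal B$. Using a parallel copy of the $i$th core lying in $Y_2$ for both
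$x_i^+$ and $x_i^-$, we see that $x_i^+-x_i^-$ is represented by $d_i^+-d_i^-$,
pushed off the surgery curves. So the second summand annihilates $\mathcal B$. By
Proposition \ref{double}d), it pairs nonsingularly with $H_3(U_1,D_1;\Z\pi)$. The
pairing is thus block triangular with nonsingular diagonal blocks.
\end{proof}

If $F_0=0$, the spheres $x^\pm_i$ have duals in their own halves, coming from $Q$.
In general the duals for the upper half must reach into the lower half. The next
lemma keeps them from interfering with the spheres there.

\begin{lemma}\label{separate}
There are classes $y_i\in Q$ and generically immersed proper disks
$E_i:(D^2,S^1)\to(T,Y_2)$, for $1\leq i\leq r$, with the following properties.
\begin{enumerate}
\item[a)] $\lambda(x_l,E_i)+\lambda(x_l,y_i)=\delta_{li}$ in $\Z G$.
\item[b)] Let $\Omega\supseteq C_1$ be the exterior of $E=\bigcup E_i$ in $C_2$, and
regard $G=\pi_1(C_1)$ as a subgroup of $\pi_1(\Omega)$. For each
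$\eta\in(F_1)_G$, the class $x(\eta)$ is the image of a class
$\widehat x\in\pi_2(\Omega)$ satisfying
\[
\lambda_\Omega(\widehat x,y)=\lambda(x(\eta),y)\in\Z G\subseteq\Z[\pi_1\Omega]
\]
for every $y\in Q_G\subseteq\pi_2(C_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the $i$th coordinate functional of $F$ as $\phi_i^0+\phi_i^1$, where
$\phi_i^0$ vanishes on $F_1$ and $\phi_i^1$ vanishes on $F_0$. Since $F_1\cong Q^*$,
the functional $\phi_i^1$ is intersection with some $y_i\in Q$. The functional
$\phi_i^0$ is intersection with a band sum $E_i$ of parallel copies of the cocores
in $T$. This gives a). We will obtain b) by finger moves on $E$ inside $T$, which do
not affect a).

Condition b) is preserved by $\Z G$-linear combinations. So it suffices to consider
finitely many generators $\eta$ of $F_1$, each belonging to one end. Fix that end,
and let $Y_1$, $T$, $Q$ and $\Gamma$ refer to it. Put
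\[
J=\ker(\pi_1(Y_1)\to\Gamma),\qquad L=\ker(J\to Q^*),
\]
where the second map is given by equivariant intersection in $Y_1$. The $c_i$ map to
generators of $Q^*$, so together with $L$ they normally generate $J$. Let $T'$ be
obtained from $T$ by attaching $2$-cells along all elements of $L$. Then
$\pi_1(T')=\Gamma$. The kernel $\mathfrak m$ of $\pi_1(T'-E)\to\Gamma$ is normally
generated by the meridians of the $E_i$.

Represent $\eta$ by a disk in $T$ which is a band sum of parallel copies of the
cores. Let $c\subseteq Y_1$ be its boundary. The intersections of this disk with $E$
express $c$ as a product of conjugates of meridians. Since all $\phi_i^0(\eta)$
vanish, these factors occur in pairs with opposite exponents, whose conjugating
elements agree in $\Gamma$. Hence $c\in[\mathfrak m,\mathfrak m]$. Thus $c$ is a
consequence of finitely many relations saying that two conjugates of meridians
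commute. Each such relation can be imposed by a finger move on $E$ \cite{Ca}. The
moves can be made in $T$, because $\pi_1(T-E)\to\pi_1(T'-E)$ is onto. A finger move
replaces the fundamental group of the complement by a quotient, so we can treat all
the generators $\eta$ at once.

Now $c$ is null-homotopic in $T'-E$. There is therefore a map of a planar surface
into $T-E$ whose boundary consists of $c$ and of loops belonging to $L$. All these
loops are null-homotopic in $C_1$. Cap them off there, and base the resulting sphere
$\sigma$ in $\Omega$ at the cap on $c$.

A class $y\in Q_G$ is represented by a sphere in $C_1$, and also comes from the
homology of $\partial C_1$. So its intersection number with a cap, computed in
$C_1$, is its intersection number with the boundary of that cap. The caps on loops
in $L$ therefore contribute zero to $\lambda_\Omega(\sigma,y)$, whatever elements of
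$\pi_1(\Omega)$ join them to the base point. The cap on $c$ contributes
$\lambda(x(\eta),y)$. So $\sigma$ has the required intersection numbers.

It remains to correct its homotopy class. Let $\xi$ be the image of $\sigma$ in
$H_2(C_2,C_1;\Z G)=F_G$. As $\sigma$ misses $E$, we have $\xi\in(F_1)_G$. Since
$\pi_2(C_1)$ is orthogonal to $Q_G$, the elements $\xi$ and $\eta$ have the same
pairing with $Q_G$. Hence $\xi=\eta$. So $x(\eta)$ is obtained from $\sigma$ by
adding a sphere in $C_1$, which does not change intersection numbers with $Q_G$. Let
$\widehat x$ be this sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $n=4$]
Assume now that $G$ is good. Let $\Omega^-\subseteq C_2^-$ be the copy of $\Omega$,
and let $\Omega^+$ be the closure of its complement in $D_2$. Thus $\Omega^+$ is the
union of $C_2^+$ and a regular neighborhood of $E^-$. We have
\[
\Omega^-\subseteq C_2^-,\qquad\Omega^+\subseteq C_2^+\cup T^-.
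\]
Both larger manifolds have fundamental group $G$, since the second is obtained from
$C_2^+$ by attaching $2$-handles along null-homotopic curves.

In $\Omega^+$ the classes $x_i^+\in\pi_2(C_2^+)$ are isotropic. By Lemma
\ref{separate}a), they have the duals $(E_i^+\cup E_i^-)+y_i^+$. These are duals over
$\Z[\pi_1\Omega^+]$, because all their intersections with the $x_l^+$ are computed
in $C_2^+$. They have $w_2=0$, being homotopic in $D_2$ to combinations of belt
spheres and classes from $Q_G$. So \eqref{correct} extends the $x_i^+$ to a
hyperbolic system in $\Omega^+$.

For $\Omega^-$, choose a basis $z_l$ of $Q_G$ and the dual basis $\eta_l$ of
$(F_1)_G$. The $z_l^-$ are isotropic in $C_1^-$, and hence in $\Omega^-$. Lemma
\ref{separate}b) provides duals in $\Omega^-$ which map to the classes
$x^-(\eta_l)$. Apply \eqref{correct} to these duals. The classes $x^-(\eta_l)$ are
isotropic in $C_2^-$, and $\pi_1(\Omega^-)\to G$ is onto, so the coefficients in
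\eqref{correct} can be chosen to vanish in $\Z G$. We obtain a hyperbolic system in
$\Omega^-$, one of whose two families maps to the $x^-(\eta_l)$.

By Lemma \ref{embed}, there is an $s$-cobordism from $D_2$ to some
$Z\,\#\,m(S^2\times S^2)$ under which the classes $x_i^+$ and $x^-(\eta_l)$
correspond to the first factors of the summands. Glue this cobordism to $U_2$, and
attach $3$-handles along those factors. The resulting manifold $U_3$ has boundary
$Z$, and $\pi_1(Z)=\pi_1(U_3)=\pi$.

Relative to $Z$, the cobordism $\overline{U_3-U_2}$ has homology $(\Z\pi)^m$,
concentrated in degree two. In the sequence of the triple
$(U_3,\overline{U_3-U_2},Z)$, the boundary map
\[
H_3(U_2,D_2;\Z\pi)\longrightarrow(\Z\pi)^m
\]
records intersection numbers with the $x_i^+$ and the $x^-(\eta_l)$. It is an
isomorphism by Lemma \ref{pairing}. Hence $H_*(U_3,Z;\Z\pi)=0$, and
$Z\hookrightarrow U_3$ is a homotopy equivalence.

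Outside compact sets, $U_3$ agrees with $W$. By Proposition \ref{gu}c), its
fundamental group at infinity is stable and maps isomorphically to $\pi_1(U_3)$.
Theorem \ref{collar} gives $U_3\approx Z\times[0,\infty)$. For large $t$, the set
$Z\times[t,\infty)$ is a collar neighborhood of infinity in $W$. Adding
$Z\times\{\infty\}$ to $W$ produces the required compact manifold.
\end{proof}

\section{Closing comments}

Suppose that $n=4$, that $G$ is good, and that $\widetilde K_0(\Z\Gamma_j)=0$ for
all $j$. Then we may take $Q$ to be free and $F_0=0$, so the disks $E_i$ are not
needed. The sphere embedding theorem \cite{FQ,PRT} applies directly in $C_2$ and
gives $C_2\approx C_3\,\#\,r(S^2\times S^2)$. Using this splitting in both halves, we
may take the boundary added to $M\times\R$ to be the double of the compact manifold
$C_3$. This includes every simply connected $M^4$ of finite homotopy type, however
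wild its ends.

Goodness was used only through Lemma \ref{embed}. For an arbitrary group $G$, the
argument still divides the problem into two problems whose double point loops lie in
copies of $G$. It gives no way to solve them when $G$ is not good. Whether
$M^4\times\R$ is the interior of a compact topological manifold for \emph{every}
open $4$-manifold of finite homotopy type is not settled here.

\end{document}
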